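\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red]{hyperref}

\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\MI}{\mathrm{MI}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\M}{\mathcal{M}_1(\X)}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
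\newtheorem{definition}[theorem]{Definition}

\title{Power-one sequential tests with optimal exponents\\ for an arbitrary null}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider sequential tests of an arbitrary i.i.d.\ null $\Pcal$ on an arbitrary measurable space. Ram and Ramdas obtained power-one tests when $\Phi(Q):=\inf_{P\in\Pcal}\KL(Q\|P)$ is positive and weakly lower semicontinuous. Later work characterized testability and growth rates through bets on blocks of unbounded length. We go further in two ways. First, we evaluate the optimal growth rate for every null: it is the lower semicontinuous envelope of $\Phi$ in the topology generated by the means of bounded $U$-statistics. Lower semicontinuity in this topology is therefore necessary and sufficient for attaining $\Phi(Q)$. Second, we characterize the exponential rates at which the power of one test can approach one over a composite alternative. In particular, if any test has power one against $\Pcal^c$, then a single level-$\alpha$ test satisfies
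\[
 \lim_{n\to\infty}-\frac1n\log Q^\infty(\tau>n)=\inf_{P\in\Pcal}\KL(P\|Q)>0\qquad\text{for every }Q\notin\Pcal,
\]
and no level-$\alpha$ test does better at any $Q$. Both results rest on a nonasymptotic Sanov-type inequality for $U$-statistics that is uniform in the sampling law. As applications, we compute the optimal growth rate for the conditional independence null and for every convex null.
\end{abstract}

\section{Introduction}

A sequential test of power one watches a stream of observations, raises a false alarm with probability at most $\alpha$, and is sure to stop when the null hypothesis is false. The idea descends from Wald's sequential analysis \cite{wald} and was developed by Darling, Robbins and Siegmund \cite{darling,robbins}. Today such tests are usually obtained by thresholding an $e$-process, whose growth rate measures how quickly evidence accumulates \cite{grunwald,savi}.

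Our observations are i.i.d.\ in a measurable space $\X$, and the null is any nonempty set $\Pcal$ of laws on $\X$. A stopping time $\tau$ is a level-$\alpha$ test, for $\alpha\in(0,1)$, if $P^\infty(\tau<\infty)\le\alpha$ for all $P\in\Pcal$. It has power one against a class $\Qcal$ if $Q^\infty(\tau<\infty)=1$ for all $Q\in\Qcal$. Write
\[
 \Phi(Q):=\inf_{P\in\Pcal}\KL(Q\|P).
\]
The main theorem of Ram and Ramdas \cite{source} gives a power-one test when $\X$ is Polish and $\Phi$ is positive and weakly lower semicontinuous at each $Q\in\Qcal$. They also construct one $e$-process that grows at rate $\Phi(Q)$ under each such $Q$. We ask what happens without these assumptions: how fast can evidence grow, and how fast can the power of a single test approach one?

Much has been learned since \cite{source}. The best growth rate against a fixed $Q$ is the limit $d(Q)$ of the normalized expected logarithms of optimal $n$-sample $e$-variables, and it can be smaller than $\Phi(Q)$ \cite{growth}. Ramdas \cite{complete} proved that a power-one test exists exactly when countably many finite-block events separate $\Qcal$ from $\Pcal$. He also described the simultaneously attainable growth rates by countable families of block bets. Degenne and Serr\'e \cite{degenne} showed that $d$ governs almost sure growth and Stein's lemma. They studied its value in several settings, and proved that setwise lower semicontinuity already gives $d=\Phi$. Both \cite{complete} and \cite{degenne} identify $\log(1/\alpha)/d(Q)$ as the optimal expected sample size to first order. Related topological criteria for consistent tests appear in \cite{boeken,ermakov}. To our knowledge, these works give neither an expression for $d$ in terms of $\Phi$ that holds for every null, nor the optimal decay of $Q^\infty(\tau>n)$. We supply both.

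Our first result is a formula for $d$. Following Le Cam and Schwartz \cite{lecam}, give the set of laws the topology generated by the maps $R\mapsto\int h\,dR^k$, where $k\ge1$ and $h$ is bounded and measurable. Theorem~\ref{thm:formula} states that, in this topology,
\[
 d(Q)=\sup_{V\ni Q\text{ open}}\ \inf_{R\in V}\ \inf_{P\in\Pcal}\KL(R\|P)
\]
for every $\Pcal$ and $Q$. Only divergences between laws of one observation appear. Blocks enter through the topology alone, and we show that their length cannot be bounded. The formula turns the sufficient conditions of \cite{source,growth,degenne} for $d(Q)=\Phi(Q)$ into a necessary and sufficient one.

Our second result concerns composite alternatives. Each countable family $\Hcal$ of functions $h$ generates a coarser topology, with its own envelope $\Phi_\Hcal$ of $\Phi$. Theorem~\ref{thm:main} constructs an $e$-process which, under every $Q$, grows at rate at least $\Phi_\Hcal(Q)$. Its probability of being at most $e^{n\lambda}$ at time $n$ decays with exponent at least
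\[
 \inf\{\KL(R\|Q):\Phi_\Hcal(R)\le\lambda\}.
\]
Conversely, every test and every $e$-process is matched in these exponents by one of ours, at all $Q$ at once. Taking the weak topology recovers the theorems of \cite{source}, with stronger conclusions. For the full complement we obtain Theorem~\ref{thm:complement}: the mere existence of a power-one test implies that one test has the optimal tail exponent $\inf_{P\in\Pcal}\KL(P\|Q)$ at every $Q\notin\Pcal$. The closest precedents for this kind of optimality are the fixed-sample universal tests of Hoeffding \cite{hoeffding} on finite alphabets, and of Zeitouni and Gutman \cite{zeitouni} in the weak topology.

The proofs keep the plan of \cite{source}, which combines a Sanov bound with a countable mixture. The bound used there, due to Csisz\'ar \cite{csiszar}, concerns linear statistics. Applied to blocks, it produces an infimum over laws on $\X^k$ that need not be products. Large deviation principles for $U$-statistics do involve only product laws \cite{eichelsbacher}, but they are asymptotic statements about a fixed $P$, whereas validity requires uniformity over $\Pcal$. Lemma~\ref{lem:sanov} provides this uniformity, with an error that depends on neither $P$ nor $\X$.

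Section~\ref{sec:prelim} introduces the topologies and envelopes. Sections~\ref{sec:simple} and~\ref{sec:composite} treat simple and composite alternatives. Section~\ref{sec:order} shows that blocks of every length are needed. Section~\ref{sec:complement} gives the optimality results against $\Pcal^c$. Section~\ref{sec:examples} and the appendix evaluate the envelope for two nonparametric classes of nulls.

\section{Preliminaries}\label{sec:prelim}

Let $(\X,\B)$ be a measurable space and $\M$ its set of probability measures. The observations $X_1,X_2,\dots$ are the coordinates of $\X^{\mathbb N}$, and $\Fcal_n:=\sigma(X_1,\dots,X_n)$. An \emph{$n$-sample $e$-variable} is a measurable $Z:\X^n\to[0,\infty]$ with $\E_{P^n}Z\le1$ for all $P\in\Pcal$. An \emph{$e$-process} is a nonnegative adapted process $E$ with $\E_{P^\infty}E_\sigma\le1$ for all $P\in\Pcal$ and all stopping times $\sigma$, where $E_\infty:=\limsup_nE_n$. We set $\inf\varnothing=\infty$ and $\TV(\mu,\nu):=\sup_A|\mu(A)-\nu(A)|$. We use Pinsker's inequality $2\TV^2\le\KL$, and the Gibbs variational formula: for bounded measurable $g$ and a probability measure $\nu$,
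\begin{equation}\label{eq:gibbs}
 \log\int e^g\,d\nu=\sup_\mu\Bigl\{\int g\,d\mu-\KL(\mu\|\nu)\Bigr\},
\end{equation}
where $\mu$ ranges over probability measures.

\begin{definition}
A \emph{kernel of order $k$} is a bounded measurable $h:\X^k\to\RR$. We write $h[R]:=\int h\,dR^k$ and $\osc h:=\sup h-\inf h$. For $n\ge k$, the $U$-statistic $U_n(h)$ is the average of $h(X_{i_1},\dots,X_{i_k})$ over all ordered $k$-tuples of distinct indices in $\{1,\dots,n\}$. The family of all kernels is $\Ucal$, and $\Ucal_k$ consists of those of order at most $k$.
\end{definition}

Adding dummy arguments to $h$ changes neither $h[R]$ nor, when it is defined, $U_n(h)$. Finitely many kernels may therefore be given a common order.

\begin{definition}
For nonempty $\Hcal\subseteq\Ucal$, the \emph{$\Hcal$-topology} is the coarsest topology on $\M$ in which $R\mapsto h[R]$ is continuous for all $h\in\Hcal$. We write $\cl_\Hcal$ for its closure operation and set, for $\lambda\in[0,\infty)$,
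\[
 \Phi_\Hcal(Q):=\sup_{V}\inf_{R\in V}\Phi(R),
 \qquad
 I_\Hcal(Q,\lambda):=\inf\{\KL(R\|Q):\Phi_\Hcal(R)\le\lambda\},
\]
where $V$ ranges over the $\Hcal$-neighborhoods of $Q$.
\end{definition}

Thus $\Phi_\Hcal$ is the largest $\Hcal$-lower semicontinuous minorant of $\Phi$, and $\Phi_\Hcal(Q)=\Phi(Q)$ exactly when $\Phi$ is $\Hcal$-lower semicontinuous at $Q$. Both $\Phi_\Hcal$ and $I_\Hcal$ increase with $\Hcal$. The $\Ucal_1$-topology is that of setwise convergence, so the $\Ucal$-topology is Hausdorff. If $\X$ is Polish, the weak topology is the $\Hcal_{\mathrm w}$-topology for a countable family $\Hcal_{\mathrm w}$ of bounded continuous functions on $\X$ \cite[Section II.6]{parthasarathy}.

Let $\Gcal(\Hcal)$ be the family generated from $\Hcal$ and the constant $1$ by adding dummy arguments, taking rational linear combinations, and taking tensor products. It is countable when $\Hcal$ is. Since $(g\otimes g')[R]=g[R]\,g'[R]$, the maps $g[\cdot]$ with $g\in\Gcal(\Hcal)$ are exactly the rational polynomials in the maps $h[\cdot]$, $h\in\Hcal$. For any kernel $g$, put
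\[
 \Lambda(g):=\sup_{R\in\M}\{g[R]-\Phi(R)\}.
\]
This is finite, because $\Phi\ge0$ and $\Phi$ vanishes on $\Pcal$.

\begin{lemma}\label{lem:dual}
For every $\Hcal$ and $Q$,
\begin{equation}\label{eq:dual}
 \Phi_\Hcal(Q)=\sup_{g\in\Gcal(\Hcal)}\{g[Q]-\Lambda(g)\}.
\end{equation}
Moreover, $\Phi_\Hcal(Q)=0$ if and only if $Q\in\cl_\Hcal\Pcal$.
\end{lemma}

\begin{proof}
Each $g[\cdot]-\Lambda(g)$ is an $\Hcal$-continuous minorant of $\Phi$, so the supremum is at most $\Phi_\Hcal(Q)$. Taking $g=0$ shows that it is nonnegative. Now let $0<r<\Phi_\Hcal(Q)$. There are $\varepsilon>0$ and a vector $\mathbf h=(h_1,\dots,h_m)$ of kernels in $\Hcal$ such that $\Phi(R)>r$ whenever $|\mathbf h[R]-\mathbf h[Q]|<2\varepsilon$ in Euclidean norm. Fix a rational $L\ge r/\varepsilon^2$. For $\delta\in(0,\varepsilon)$, choose $c\in\mathbb Q^m$ within $\delta$ of $\mathbf h[Q]$, and take $g\in\Gcal(\Hcal)$ with $g[R]=-L|\mathbf h[R]-c|^2$. If $|\mathbf h[R]-c|<\varepsilon$, then $\Phi(R)>r$; otherwise $g[R]\le-r$. Hence $\Lambda(g)\le-r$ and $g[Q]-\Lambda(g)\ge r-L\delta^2$. Letting $\delta\downarrow0$ and then $r\uparrow\Phi_\Hcal(Q)$ proves \eqref{eq:dual}.

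If $Q\in\cl_\Hcal\Pcal$, every neighborhood of $Q$ contains a zero of $\Phi$, so $\Phi_\Hcal(Q)=0$. Otherwise some set $\{R:|\mathbf h[R]-\mathbf h[Q]|<2\varepsilon\}$ misses $\Pcal$. A kernel of order $k$ satisfies $|h[R]-h[P]|\le k\,(\osc h)\TV(R,P)$. The set $\{R:|\mathbf h[R]-\mathbf h[Q]|<\varepsilon\}$ is therefore at positive total variation distance from $\Pcal$, and Pinsker's inequality gives $\Phi_\Hcal(Q)>0$.
\end{proof}

We also need compactness of entropy balls, which is familiar from large deviation theory \cite{eichelsbacher}.

\begin{lemma}\label{lem:compact}
For $0\le c<\infty$, the set $K_c(Q):=\{R:\KL(R\|Q)\le c\}$ is $\Ucal$-compact. Consequently, $I_\Hcal(Q,\lambda)>0$ if and only if $\lambda<\Phi_\Hcal(Q)$.
\end{lemma}

\begin{proof}
The $Q$-densities of the members of $K_c(Q)$ form a convex, uniformly integrable subset of $L^1(Q)$, which is norm closed by Fatou's lemma. By the Dunford--Pettis theorem it is compact for $\sigma(L^1,L^\infty)$. It suffices to show that each $h[\cdot]$ is continuous on this set. This is clear if $h$ is a linear combination of indicators of measurable rectangles. For a general $h$ of order $k$ and $\delta\in(0,1)$, there is such a combination $h'$ with $\|h'\|_\infty\le\|h\|_\infty$ for which $A:=\{|h-h'|>\delta\}$ has $Q^k(A)\le\delta$. Applying \eqref{eq:gibbs} to $\log(1/\delta)\one_A$ gives $R^k(A)\log(1/\delta)\le kc+\log2$ for $R\in K_c(Q)$. Therefore
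\[
 \sup_{R\in K_c(Q)}|h[R]-h'[R]|\le\delta+2\|h\|_\infty\frac{kc+\log2}{\log(1/\delta)},
\]
and $h[\cdot]$ is a uniform limit of continuous functions.

If $\Phi_\Hcal(Q)\le\lambda$, the choice $R=Q$ gives $I_\Hcal(Q,\lambda)=0$. Conversely, suppose $I_\Hcal(Q,\lambda)=0$. The sets $K_{1/j}(Q)\cap\{\Phi_\Hcal\le\lambda\}$, $j\ge1$, are then nonempty, decreasing and compact in a Hausdorff space. They have a common point, which must be $Q$.
\end{proof}

\section{The Optimal Rate Against Simple Alternatives}\label{sec:simple}

Let $a_n(Q)$ be the supremum of $\E_{Q^n}\log Z$ over $n$-sample $e$-variables $Z$, where $\E\log Z$ means $\sup_{t\ge1}\E\log(Z\wedge t)$. The optimal growth rate of \cite{growth}, also called the bipolar inf-KL rate, is
\[
 d(Q):=\lim_{n\to\infty}\frac{a_n(Q)}n.
\]

\begin{theorem}\label{thm:formula}
For every nonempty $\Pcal\subseteq\M$ and every $Q\in\M$,
\[
 d(Q)=\Phi_\Ucal(Q).
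\]
In particular, $d(Q)=\Phi(Q)$ if and only if $\Phi$ is $\Ucal$-lower semicontinuous at $Q$.
\end{theorem}

The key step is the inequality below. Its proof conditions on a few coordinates in order to make the others nearly independent. This device is known as pinning or correlation rounding \cite{raghavendra}. Jain, Koehler and Risteski \cite{jain} used it to bound mean-field errors in spin systems, and it also yields finite de Finetti theorems \cite{berta}. Here we measure information relative to $P$, which removes all dependence on the alphabet.

\begin{lemma}[Uniform Sanov inequality]\label{lem:sanov}
Let $h_1,\dots,h_m$ be kernels of order $k$ with $\osc h_i\le b$. Put $\beta:=kb$ and $C:=2\beta+\frac12\beta^{3/2}$. For every $P\in\M$ and $n\ge k$,
\[
 \log\E_{P^n}\exp\Bigl(n\min_iU_n(h_i)\Bigr)
 \le n\sup_{R\in\M}\Bigl\{\min_ih_i[R]-\KL(R\|P)\Bigr\}+Cn^{2/3}.
\]
\end{lemma}

\begin{proof}
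Write $H:=\min_iU_n(h_i)$ and $M:=\lceil n^{2/3}\rceil$. If $M+k-1>n$, then $n<n^{2/3}+k\le2kn^{2/3}$. In this case the claim follows from $H\le\min_ih_i[P]+b$, by taking $R=P$. So assume $M+k-1\le n$.

Let $S$ be the law on $\X^n$ with $P^n$-density $f_n:=e^{nH}/\E_{P^n}e^{nH}$. It is exchangeable. Let $f_j$ be the $P^j$-density of its first $j$ coordinates, obtained by integrating out the others, with $f_0=1$. These densities are bounded away from zero and infinity, so every integral below is finite. For $0\le j<n$, let $R_j$ be the random law with $P$-density
\[
 y\longmapsto\frac{f_{j+1}(X_1,\dots,X_j,y)}{f_j(X_1,\dots,X_j)}.
\]
By exchangeability, $R_j$ is the conditional law under $S$ of each $X_l$, $j<l\le n$, given $\Fcal_j$. Changing one observation affects a fraction $k/n$ of the terms of each $U_n(h_i)$, so it changes $nH$ by at most $\beta$. Any two values of the density of $R_j$ thus have ratio at most $e^\beta$, and the density itself is at most $e^\beta$. Hence
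\[
 \gamma_j:=\E_S\KL(R_j\|P)=\E_S\log(f_{j+1}/f_j)\in[0,\beta].
\]

For $j\le n-k$, let $T_j$ be the conditional law of $(X_{j+1},\dots,X_{j+k})$ given $\Fcal_j$, which has $P^k$-density $f_{j+k}/f_j$. Then
\[
 \Delta_j:=\E_S\KL(T_j\|R_j^k)=\E_S\log\frac{f_{j+k}}{f_j}-k\gamma_j=\sum_{l=0}^{k-1}(\gamma_{j+l}-\gamma_j).
\]
The same computation with two coordinates in place of $k$ shows that $\gamma_{j+1}\ge\gamma_j$ for $j\le n-2$. Telescoping gives $\sum_{j=0}^{M-1}(\gamma_{j+l}-\gamma_j)\le l\beta$ for $l<k$. We can therefore fix $j\le M-1<n^{2/3}$ with $\Delta_j\le k^2\beta/(2M)$. By the inequalities of Pinsker and Jensen,
\begin{equation}\label{eq:tv}
 b\,\E_S\TV(T_j,R_j^k)\le b\sqrt{\Delta_j/2}\le\tfrac12\beta^{3/2}n^{-1/3}.
\end{equation}

At most a fraction $kj/n$ of the tuples in $U_n$ meet $\{1,\dots,j\}$. Each of the others has conditional law $T_j$ given $\Fcal_j$. Thus, for every $i$,
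\[
 \E_S[H\mid\Fcal_j]\le\E_S[U_n(h_i)\mid\Fcal_j]\le h_i[R_j]+b\,\TV(T_j,R_j^k)+\frac{\beta j}n .
\]
Minimizing over $i$, taking expectations and using \eqref{eq:tv}, we get
\[
 n\E_SH\le n\E_S\min_ih_i[R_j]+\tfrac12\beta^{3/2}n^{2/3}+\beta j.
\]
Since $(\gamma_l)$ is nonnegative and nondecreasing, we also have
\[
 \KL(S\|P^n)=\sum_{l=0}^{n-1}\gamma_l\ge(n-j)\gamma_j\ge n\E_S\KL(R_j\|P)-\beta j .
\]
Subtracting the last two displays yields
\[
 \log\E_{P^n}e^{nH}=n\E_SH-\KL(S\|P^n)
 \le n\E_S\Bigl[\min_ih_i[R_j]-\KL(R_j\|P)\Bigr]+Cn^{2/3}.
\]
Bounding the bracket by its supremum over $\M$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Let $g$ be a kernel of order $k$, and let $C_g$ be the constant of Lemma~\ref{lem:sanov} for this single kernel. For $P\in\Pcal$ we have $\KL(R\|P)\ge\Phi(R)$, so the supremum in that lemma is at most $\Lambda(g)$. Hence
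\begin{equation}\label{eq:Z}
 Z_n(g):=\exp\bigl(nU_n(g)-n\Lambda(g)-C_gn^{2/3}\bigr),\qquad n\ge k,
\end{equation}
is an $n$-sample $e$-variable. As $\E_{Q^n}U_n(g)=g[Q]$, it follows that $\liminf_na_n(Q)/n\ge g[Q]-\Lambda(g)$. By \eqref{eq:dual}, $\liminf_na_n(Q)/n\ge\Phi_\Ucal(Q)$.

Conversely, let $Z$ be any $n$-sample $e$-variable. For $\delta\in(0,1)$ and $t\ge1$, the function $Z':=\delta+(1-\delta)(Z\wedge t)$ is also an $e$-variable, and $g:=n^{-1}\log Z'$ is a kernel of order $n$. By \eqref{eq:gibbs}, $n\,g[R]\le n\KL(R\|P)$ for all $R\in\M$ and $P\in\Pcal$. So $\Lambda(g)\le0$, and \eqref{eq:dual} gives
\[
 \log(1-\delta)+\E_{Q^n}\log(Z\wedge t)\le n\,g[Q]\le n\Phi_\Ucal(Q).
\]
Letting $\delta\downarrow0$ and $t\uparrow\infty$ shows that $a_n(Q)\le n\Phi_\Ucal(Q)$.
\end{proof}

\section{Sharp Power-One Tests against Composite \texorpdfstring{$\Qcal$}{Q}}\label{sec:composite}

When $Q$ is unknown, the kernels must be chosen in advance. We first show that every procedure is limited by some countable family of them. For the bound \eqref{eq:strong} with the larger constant $d(Q)$, see also \cite{degenne}.

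\begin{proposition}\label{prop:converse}
The following hold for every null $\Pcal$.
\begin{enumerate}
\item For every level-$\alpha$ test $\tau$, there is a countable $\Hcal$ such that $R^\infty(\tau<\infty)\le\alpha$ for all $R\in\cl_\Hcal\Pcal$, and
\[
 \liminf_{n\to\infty}\frac1n\log Q^\infty(\tau>n)\ge-I_\Hcal(Q,0)\qquad\text{for all }Q\in\M.
\]
\item For every $e$-process $E$, there is a countable $\Hcal$ such that, for all $Q\in\M$ and $0\le\lambda<\lambda'$,
\begin{gather}
 \limsup_{n\to\infty}\frac1n\log E_n\le\Phi_\Hcal(Q)\qquad Q^\infty\text{-a.s.},\label{eq:strong}\\
 \liminf_{n\to\infty}\frac1n\log Q^\infty(E_n\le e^{n\lambda'})\ge-I_\Hcal(Q,\lambda).\label{eq:ldlower}
\end{gather}
\end{enumerate}
\end{proposition}

\begin{proof}
We use the classical change of measure: for events $A_n\in\Fcal_n$,
\begin{equation}\label{eq:change}
 \liminf_nR^\infty(A_n)>0\quad\Longrightarrow\quad\liminf_n\frac1n\log Q^\infty(A_n)\ge-\KL(R\|Q).
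\end{equation}
Indeed, suppose $\KL(R\|Q)<s<\infty$, and let $G_n:=\{\sum_{t\le n}\log\frac{dR}{dQ}(X_t)\le ns\}$. Then $R^\infty(G_n)\to1$ by the law of large numbers, and $Q^\infty(A_n)\ge e^{-ns}R^\infty(A_n\cap G_n)$.

For the first claim, let $\Hcal$ consist of the indicators of the events $\{\tau\le n\}$, viewed as kernels of order $n$. The inequalities $R^\infty(\tau\le n)\le\alpha$ hold on $\Pcal$, hence on $\cl_\Hcal\Pcal$. By Lemma~\ref{lem:dual}, this closure is $\{\Phi_\Hcal=0\}$. Apply \eqref{eq:change} with $A_n=\{\tau>n\}$ and optimize over $R$ in this set.

For the second claim, let $\Hcal$ consist of the indicators of
\[
 B_{r,N,M}:=\{E_n>e^{nr}\text{ for some }N\le n\le M\}\subseteq\X^M,
 \qquad r\in\mathbb Q,\quad 1\le N\le M.
\]
Fix $Q$ with $\varphi:=\Phi_\Hcal(Q)<\infty$. Since $\Hcal$ is countable, $Q$ has a countable neighborhood base. So there are $R_i\to Q$ in the $\Hcal$-topology and $P_i\in\Pcal$ with $\KL(R_i\|P_i)\le\varphi+1/i$. Let $\nu_i$ be the law of $\ell_i:=\log(dR_i/dP_i)$ under $R_i$. We have $R_i(\ell_i<-t)\le e^{-t}$, so the negative parts are uniformly integrable and the positive parts have bounded means. Thus $(\nu_i)$ is tight, and along a subsequence $\nu_i$ converges weakly to a law $\nu$. Uniform integrability of the negative parts, and Fatou's lemma for the positive parts, show that $\nu$ has a finite mean that is at most $\varphi$.

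Take $\varphi<s<r$ with $r$ rational, and put $L_{i,n}:=\sum_{t\le n}\ell_i(X_t)$. By Markov's inequality,
\[
 R_i^n(E_n>e^{nr},\ L_{i,n}<ns)\le e^{ns}P_i^n(E_n>e^{nr})\le e^{-n(r-s)}.
\]
Consequently,
\[
 R_i^M(B_{r,N,M})\le R_i^M(L_{i,n}\ge ns\text{ for some }N\le n\le M)+\sum_{n\ge N}e^{-n(r-s)}.
\]
The left side tends to $Q^M(B_{r,N,M})$ as $i\to\infty$. The first term on the right is the $\nu_i^M$-measure of a fixed closed subset of $\RR^M$. If $(L_n)$ is a random walk with step law $\nu$, the portmanteau theorem gives
\[
 Q^M(B_{r,N,M})\le\Pr(L_n\ge ns\text{ for some }n\ge N)+\sum_{n\ge N}e^{-n(r-s)}.
\]
Let $M\to\infty$ and then $N\to\infty$. The right side vanishes by the strong law, so $Q^\infty$-almost surely $E_n>e^{nr}$ for only finitely many $n$. This proves \eqref{eq:strong}. Finally, if $\Phi_\Hcal(R)\le\lambda<\lambda'$, then \eqref{eq:strong} at $R$ gives $R^\infty(E_n\le e^{n\lambda'})\to1$. Now \eqref{eq:change} yields \eqref{eq:ldlower}.
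\end{proof}

Our main theorem attains these limits, with one process for all alternatives.

\begin{theorem}\label{thm:main}
Let $\Pcal$ be any nonempty null and $\Hcal$ any countable family of kernels. There is a finite, nondecreasing $e$-process $E=E^\Hcal\ge\frac12$, with level-$\alpha$ tests $\tau_\alpha:=\inf\{n:E_n\ge1/\alpha\}$, such that the following hold for every $Q\in\M$.
\begin{enumerate}
\item For every $\lambda\in[0,\infty)$ and every real sequence $\lambda_n\to\lambda$,
\[
 \limsup_{n\to\infty}\frac1n\log Q^\infty(E_n\le e^{n\lambda_n})\le-I_\Hcal(Q,\lambda).
\]
\item We have $\liminf_nn^{-1}\log E_n\ge\Phi_\Hcal(Q)$ almost surely under $Q^\infty$, and $\liminf_nn^{-1}\E_{Q^\infty}\log E_n\ge\Phi_\Hcal(Q)$.
\item If $Q\notin\cl_\Hcal\Pcal$, then every $\tau_\alpha$ has power one against $Q$, and
\[
 \limsup_{n\to\infty}\frac1n\log Q^\infty(\tau_\alpha>n)\le-I_\Hcal(Q,0)<0,
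 \qquad
 \limsup_{\alpha\downarrow0}\frac{\E_{Q^\infty}\tau_\alpha}{\log(1/\alpha)}\le\frac1{\Phi_\Hcal(Q)}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Enumerate $\Gcal(\Hcal)$ as $g_1,g_2,\dots$, with orders $k_1,k_2,\dots$. Using the $e$-variables \eqref{eq:Z}, define
\[
 E_n:=\frac12+\sum_{j\ge1}\ \sum_{j\vee k_j\le t\le n}\frac{2^{-j-1}}{t(t+1)}\,Z_t(g_j).
\]
As in \cite{source}, summing over time makes the process nondecreasing. Each $E_n$ is a finite sum. Tonelli's theorem gives $\E_{P^\infty}\sup_nE_n\le1$ for $P\in\Pcal$. So $E$ is an $e$-process, and $\tau_\alpha$ has level $\alpha$ by Markov's inequality.

For the first claim, we may assume $I_\Hcal(Q,\lambda)>0$. Fix $0<c<I_\Hcal(Q,\lambda)$, so that $\Phi_\Hcal>\lambda$ on $K_c(Q)$. By \eqref{eq:dual}, the open sets $\{R:g_j[R]-\Lambda(g_j)>\lambda+2\varepsilon\}$, with $j\ge1$ and $\varepsilon>0$, cover $K_c(Q)$. Lemma~\ref{lem:compact} then provides a finite set $J$ of positive integers and one $\varepsilon>0$ with
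\begin{equation}\label{eq:cover}
 \max_{j\in J}\{g_j[R]-\Lambda(g_j)\}>\lambda+2\varepsilon\qquad\text{for all }R\in K_c(Q).
\end{equation}
Define kernels of a common order by
\[
 h_0:=0,\qquad h_j:=\frac c\varepsilon\bigl(\lambda+\varepsilon+\Lambda(g_j)-g_j\bigr),\quad j\in J,
\]
and put $J_0:=J\cup\{0\}$. For $R\in K_c(Q)$, \eqref{eq:cover} gives $\min_{j\in J_0}h_j[R]\le-c$. For all other $R$, this minimum is nonpositive and $\KL(R\|Q)>c$. Hence
\begin{equation}\label{eq:supc}
 \sup_R\Bigl\{\min_{j\in J_0}h_j[R]-\KL(R\|Q)\Bigr\}\le-c.
\end{equation}
Keeping only the term $(j,t)=(j,n)$ of $E_n$ shows that $n^{-1}\log E_n\ge U_n(g_j)-\Lambda(g_j)-o(1)$ for each $j\in J$, with a deterministic $o(1)$. For all large $n$, the event $\{E_n\le e^{n\lambda_n}\}$ is therefore contained in $\{\min_{j\in J_0}U_n(h_j)\ge0\}$. We now apply Markov's inequality, Lemma~\ref{lem:sanov} with $Q$ in place of $P$, and \eqref{eq:supc}. This gives
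\[
 Q^\infty(E_n\le e^{n\lambda_n})\le\exp\bigl(-nc+O(n^{2/3})\bigr).
\]
Letting $c\uparrow I_\Hcal(Q,\lambda)$ proves the first claim.

For the second claim, let $0<\lambda<\Phi_\Hcal(Q)$. By Lemma~\ref{lem:compact} and the first claim,
\[
 D_\lambda:=\sum_{n\ge1}Q^\infty(E_n\le e^{n\lambda})<\infty.
\]
The Borel--Cantelli lemma gives the almost sure bound on letting $\lambda\uparrow\Phi_\Hcal(Q)$. If $\Phi_\Hcal(Q)=0$, that bound follows from $E_n\ge\frac12$. Fatou's lemma gives the bound in expectation.

For the third claim, Lemmas~\ref{lem:dual} and~\ref{lem:compact} give $\Phi_\Hcal(Q)>0$ and $I_\Hcal(Q,0)>0$. Since $\{\tau_\alpha>n\}=\{E_n<1/\alpha\}$, the tail bound is the first claim with $\lambda_n=n^{-1}\log(1/\alpha)$, and it implies power one. For $0<\lambda<\Phi_\Hcal(Q)$, splitting the tail sum at $n=\log(1/\alpha)/\lambda$ gives
\[
 \E_{Q^\infty}\tau_\alpha=\sum_{n\ge0}Q^\infty(E_n<1/\alpha)\le1+\frac{\log(1/\alpha)}\lambda+D_\lambda.
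\]
Divide by $\log(1/\alpha)$, let $\alpha\downarrow0$, and then let $\lambda\uparrow\Phi_\Hcal(Q)$.
\end{proof}

The first claim matches \eqref{eq:ldlower} at every $\lambda>0$ where the monotone function $I_\Hcal(Q,\cdot)$ is continuous, hence outside a countable set. For growth rates and stopping-time tails there is no exceptional set.

\begin{corollary}\label{cor:profiles}
Let $\Qcal\subseteq\M$, let $r,s:\Qcal\to[0,\infty]$, and let $\alpha\in(0,1)$.
\begin{enumerate}
\item Some $e$-process satisfies $\liminf_nn^{-1}\log E_n\ge r(Q)$ almost surely under every $Q\in\Qcal$ if and only if $r\le\Phi_\Hcal$ on $\Qcal$ for some countable $\Hcal$.
\item Some level-$\alpha$ test satisfies $\limsup_nn^{-1}\log Q^\infty(\tau>n)\le-s(Q)$ for every $Q\in\Qcal$ if and only if, for some countable $\Hcal$,
\[
 s(Q)\le\inf_{R\in\cl_\Hcal\Pcal}\KL(R\|Q)\qquad\text{for all }Q\in\Qcal.
\]
\end{enumerate}
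If $r$ and $s$ are attainable separately, then one process $E^\Hcal$ attains both.
\end{corollary}

\begin{proof}
The infimum in the second claim is $I_\Hcal(Q,0)$, by Lemma~\ref{lem:dual}. Necessity follows from Proposition~\ref{prop:converse}, and sufficiency from Theorem~\ref{thm:main}. For the last sentence, take the union of the two families.
\end{proof}

In the same way, a power-one test against $\Qcal$ exists if and only if $\Qcal\cap\cl_\Hcal\Pcal=\varnothing$ for some countable $\Hcal$. This qualitative consequence is a topological restatement of the criterion of Ramdas \cite{complete}.

\section{Kernels of bounded order are not enough}\label{sec:order}

One might hope to replace $\Ucal$ in Theorem~\ref{thm:formula} by $\Ucal_1$, or at least by some fixed $\Ucal_k$. The next example rules this out. With $k=1$, it also shows that the setwise condition of \cite{degenne} is not necessary for $d(Q)=\Phi(Q)$.

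\begin{proposition}
Let $\X=\RR/\mathbb Z$, let $Q$ be uniform, and let $m=2k$ with $k\ge1$. Let $A$ be the set of $x\in\X^{m+1}$ such that $\sum_ic_ix_i=0$ for some nonzero $c\in\mathbb Z^{m+1}$. For the null $\Pcal:=\{P:P^{m+1}(A)=1\}$,
\[
 d(Q)=\Phi(Q)=\infty\qquad\text{and}\qquad\Phi_{\Ucal_k}(Q)=0.
\]
\end{proposition}

\begin{proof}
The set $A$ is a countable union of closed null sets, so $Q\notin\Pcal$. If $R\ll P\in\Pcal$, then $R\in\Pcal$. Hence $\Phi=\infty$ on the $\Ucal$-open set $\Pcal^c$, and Theorem~\ref{thm:formula} gives the first statement.

For the second, we use the standard polynomial construction of $m$-wise independent variables. Let $\theta_0,\dots,\theta_{m-1}$ be independent and uniform on $\X$, put $y_i:=\sum_{l<m}i^l\theta_l$, and let $P_N:=N^{-1}\sum_{i=1}^N\delta_{y_i}$. Any $m+1$ vectors in $\mathbb Z^m$ satisfy a nontrivial integer relation, so $P_N\in\Pcal$. Any $m$ of the $y_i$ with distinct indices are independent and uniform. Indeed, their Vandermonde matrix is nonsingular, so it defines a surjective endomorphism of $\X^m$, which preserves Haar measure. For $h\in\Ucal_k$, tuples with a repeated index contribute $O(1/N)$ to the first two moments of $h[P_N]$. These moments therefore converge to $h[Q]$ and $h[Q]^2$, and $h[P_N]\to h[Q]$ in probability. Every $\Ucal_k$-neighborhood of $Q$ thus contains a realization of some $P_N$.
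\end{proof}

\section{Optimal \texorpdfstring{$e$}{e}-processes against \texorpdfstring{$\Pcal^c$}{P-complement}}\label{sec:complement}

\subsection{Optimal stopping-time tails}

Against the full complement, simultaneous optimality of the tails requires no assumption beyond testability.

\begin{theorem}\label{thm:complement}
For any nonempty $\Pcal\subseteq\M$, the following are equivalent.
\begin{enumerate}
\item For some $\alpha\in(0,1)$, a level-$\alpha$ test has power one against $\Pcal^c$.
\item $\Pcal$ is $\Hcal$-closed for some countable $\Hcal$.
\item There is an $e$-process whose tests $\tau_\alpha$ satisfy, for all $\alpha\in(0,1)$ and all $Q\notin\Pcal$,
\[
 \lim_{n\to\infty}-\frac1n\log Q^\infty(\tau_\alpha>n)=\inf_{P\in\Pcal}\KL(P\|Q)\in(0,\infty].
\]
\end{enumerate}
Moreover, every level-$\alpha$ test $\tau$ satisfies $\limsup_n-n^{-1}\log Q^\infty(\tau>n)\le\inf_{P\in\Pcal}\KL(P\|Q)$ at every $Q$.
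\end{theorem}

\begin{proof}
The last assertion follows from \eqref{eq:change} with $R=P\in\Pcal$, since $P^\infty(\tau>n)\ge1-\alpha$.

Assume (1), and take $\Hcal$ from the first part of Proposition~\ref{prop:converse}. The test has power at most $\alpha$ on $\cl_\Hcal\Pcal$, so this closure contains no point of $\Pcal^c$. This gives (2). Under (2), Lemma~\ref{lem:dual} gives $I_\Hcal(Q,0)=\inf_{P\in\Pcal}\KL(P\|Q)$. The third part of Theorem~\ref{thm:main} and the last assertion then give (3). Clearly (3) implies (1).
\end{proof}

The theorem applies to every weakly closed null on a Polish space, with $\Hcal=\Hcal_{\mathrm w}$. By Corollary~\ref{cor:profiles}, the optimal tails cost nothing in growth: the process in (3) can also attain any growth rates that some other $e$-process attains.

\subsection{Optimal growth and error exponents}

Call $E^\Hcal$ \emph{fully optimal at $Q$} if $\Phi_\Hcal(Q)=\Phi_\Ucal(Q)$ and $I_\Hcal(Q,\cdot)=I_\Ucal(Q,\cdot)$. By Proposition~\ref{prop:converse}, even a procedure designed for $Q$ alone then has no larger growth rate and no larger tail exponent. Outside a countable set of $\lambda$, it has no larger exponent for $Q^\infty(E_n\le e^{n\lambda})$ either. This strengthens the REGROW property of \cite{source}, which concerns the growth rate only.

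\begin{corollary}\label{cor:regrow}
The following hold.
\begin{enumerate}
\item One $e$-process grows almost surely at rate $\Phi(Q)$ under every $Q\in\Qcal$ if and only if, for some countable $\Hcal$, the function $\Phi$ is $\Hcal$-lower semicontinuous at every $Q\in\Qcal$.
\item If $\X$ is Polish and $\Phi$ is weakly lower semicontinuous, then $E^{\Hcal_{\mathrm w}}$ is fully optimal at every $Q\in\M$.
\item If $\B$ is countably generated and $\mu$ is $\sigma$-finite, then for any null some $E^\Hcal$ is fully optimal at every $Q\ll\mu$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first claim follows from Corollary~\ref{cor:profiles} with $r=\Phi$, together with \eqref{eq:strong}. For the second, $\Phi=\Phi_{\Hcal_{\mathrm w}}\le\Phi_\Ucal\le\Phi$ everywhere.

For the third, $\mathcal D:=\{R\in\M:R\ll\mu\}$ is separable in total variation. For rational $r$, the sets $\{R\in\mathcal D:g[R]-\Lambda(g)>r\}$, $g\in\Ucal$, are open in this metric, and by \eqref{eq:dual} they cover $\{R\in\mathcal D:\Phi_\Ucal(R)>r\}$. Extract a countable subcover for each $r$, and let $\Hcal$ collect the kernels used. Then $\Phi_\Hcal=\Phi_\Ucal$ on $\mathcal D$. If $Q\in\mathcal D$ and $\KL(R\|Q)<\infty$, then $R\in\mathcal D$. Hence $I_\Hcal(Q,\cdot)=I_\Ucal(Q,\cdot)$ as well.
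\end{proof}

The first claim shows that the semicontinuity hypothesis of \cite{source} becomes necessary once $\Hcal_{\mathrm w}$ is replaced by an arbitrary countable family. The second covers the nulls for which that paper verifies weak lower semicontinuity, including all weakly compact ones. The growth-rate part of the third is due to \cite{complete,degenne}.

\section{Nonparametric examples where the envelope is explicit}\label{sec:examples}

We evaluate the envelope for two classes of nulls in which $\Phi$ need not be lower semicontinuous. The proofs are in Appendix~\ref{app}.

\subsection{Conditional independence}

Let $\X=\mathsf V\times\mathsf W\times\mathsf Y$ be a product of Polish spaces, with coordinates $(V,W,Y)$. Let $\Pcal$ consist of all laws under which $V$ and $W$ are conditionally independent given $Y$. Write $R_Y$ for the law of $Y$ under $R$, and $R_y$ for the conditional law of $(V,W)$ given $Y=y$. The mutual information of a law $\rho$ on $\mathsf V\times\mathsf W$ is $\MI(\rho):=\KL(\rho\|\rho_V\otimes\rho_W)$.

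\begin{proposition}\label{prop:ci}
Let $\Hcal$ consist of $\Hcal_{\mathrm w}$ and the order-two kernel $\one\{y_1=y_2\}$. For every $Q\in\M$,
\begin{equation}\label{eq:ci}
 d(Q)=\Phi_\Hcal(Q)=\sum_{y:\,Q_Y\{y\}>0}Q_Y\{y\}\,\MI(Q_y).
\end{equation}
Consequently, the single $e$-process $E^\Hcal$ is fully optimal at every $Q$.
\end{proposition}

The optimal rate is thus the part of the conditional mutual information carried by the atoms of $Y$, and their locations need not be known. When $Y$ has no atoms the rate is zero, in agreement with the hardness theorem of Shah and Peters \cite{shah}. For $\mathsf Y=\RR$ the null is weakly dense, since it contains every finitely supported law whose points have distinct $y$-coordinates. The condition of \cite{source} then holds at no alternative.

\subsection{Convex nulls}

\begin{proposition}\label{prop:convex}
If $\Pcal$ is convex, then $d(Q)=a_1(Q)=\Phi_{\Ucal_1}(Q)$ for every $Q\in\M$.
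\end{proposition}

Against a convex null and a known alternative, blocks therefore never improve on the one-observation numeraire of \cite{numeraire}. The identity $d=a_1$ was proved for weakly compact convex nulls in \cite{growth}, and for nulls defined by finitely many constraints, under an integrability condition, in \cite{degenne}.

\section{Conclusion}

For every i.i.d.\ null, the optimal growth rate is the lower semicontinuous envelope of $\Phi$ in the Le Cam--Schwartz topology. Countable families of kernels describe exactly which growth rates and tail exponents one procedure can attain over a composite alternative. If the null can be tested against its complement at all, then one test has the best tail exponent at every alternative.

The construction requires the numbers $\Lambda(g)$ and a countable mixture, so it is not an efficient algorithm. Finding tractable kernels for specific nulls, such as conditional independence, is a natural next step. We also do not know whether the error $n^{2/3}$ in Lemma~\ref{lem:sanov} can be reduced.

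\appendix

\section{Proofs for Section~\ref{sec:examples}}\label{app}

\subsection{Conditional independence}

\begin{proof}[Proof of Proposition~\ref{prop:ci}]
The chain rule for relative entropy gives
\begin{equation}\label{eq:cmi}
 \Phi(R)=\int\MI(R_y)\,R_Y(dy).
\end{equation}
The infimum is attained by keeping $R_Y$ and replacing each $R_y$ by the product of its marginals. Let $J(Q)$ be the sum in \eqref{eq:ci}. By Theorem~\ref{thm:formula}, and since $\Phi_\Hcal\le\Phi_\Ucal$, it suffices to prove $\Phi_\Ucal\le J\le\Phi_\Hcal$.

For the first inequality, write $Q=Q_{\mathrm a}+pQ_{\mathrm c}$, where $Q_{\mathrm a}$ is the restriction of $Q$ to the event that $Y$ is an atom of $Q_Y$. If $p=0$, then $\Phi(Q)=J(Q)$ and we are done. Otherwise $Q_{\mathrm c}$ is a law under which $Y$ has no atoms. Draw $\xi_1,\xi_2,\dots$ independently from $Q_{\mathrm c}$, and set
\[
 R_N:=Q_{\mathrm a}+\frac pN\sum_{i=1}^N\delta_{\xi_i}.
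\]
Almost surely, the $y$-coordinates of the $\xi_i$ are distinct and are not atoms of $Q_Y$. The conditional laws at these coordinates are point masses, so $\Phi(R_N)=J(Q)$ by \eqref{eq:cmi}. For any kernel $h$, expand $h[R_N]$ multilinearly. Each nonconstant term is within $O(1/N)$ of a $U$-statistic of $\xi_1,\dots,\xi_N$ with a bounded kernel, whose variance is $O(1/N)$. Hence $h[R_N]\to h[Q]$ in probability. Every $\Ucal$-neighborhood of $Q$ therefore contains a law at which $\Phi$ equals $J(Q)$.

The second inequality uses the idea of the weak atomic topology of Ethier and Kurtz \cite{ethier}. Since $\Hcal$ is countable, it suffices to show that $\liminf_n\Phi(R_n)\ge J(Q)$ whenever $R_n\to Q$ in the $\Hcal$-topology. Put $\mu_n:=(R_n)_Y$ and $\mu:=Q_Y$, and let $\Delta$ be the diagonal of $\mathsf Y^2$. Then $\mu_n^2\to\mu^2$ weakly and $\mu_n^2(\Delta)\to\mu^2(\Delta)$. Since $\Delta$ is closed, the portmanteau theorem shows that the restrictions to $\Delta$ converge weakly. Equivalently,
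\[
 \sum_u\mu_n\{u\}^2\delta_u\longrightarrow\sum_u\mu\{u\}^2\delta_u\qquad\text{weakly}.
\]
Fix $y$ with $q:=\mu\{y\}>0$, and an open ball $G$ centered at $y$. We have
\[
 q^2\le\liminf_n\sum_{u\in G}\mu_n\{u\}^2
 \le\liminf_n\Bigl(\mu_n(\overline G)\sup_{u\in G}\mu_n\{u\}\Bigr)
 \le\mu(\overline G)\liminf_n\sup_{u\in G}\mu_n\{u\}.
\]
As the radius shrinks, $\mu(\overline G)\downarrow q$. A diagonal argument gives points $y_n\to y$ with $\liminf_n\mu_n\{y_n\}\ge q$. For closed $F\subseteq\mathsf V\times\mathsf W$, the portmanteau theorem gives $\limsup_nR_n(F\times\{y_n\})\le Q(F\times\overline G)$. Shrinking $G$, we obtain
\[
 \limsup_nR_n(F\times\{y_n\})\le q\,Q_y(F).
\]
It follows that $\mu_n\{y_n\}\to q$ and that $(R_n)_{y_n}\to Q_y$ weakly. Mutual information is weakly lower semicontinuous, because $\KL$ is jointly so and $\rho\mapsto\rho_V\otimes\rho_W$ is weakly continuous. Thus
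\[
 \liminf_n\mu_n\{y_n\}\,\MI\bigl((R_n)_{y_n}\bigr)\ge q\,\MI(Q_y).
\]
For finitely many distinct atoms $y$, the corresponding points $y_n$ are eventually distinct. By \eqref{eq:cmi}, $\liminf_n\Phi(R_n)$ is therefore at least every finite partial sum of $J(Q)$.
\end{proof}

\subsection{Convex nulls}

\begin{proof}[Proof of Proposition~\ref{prop:convex}]
We first show that $\cl_{\Ucal_1}\mathcal C=\cl_\Ucal\mathcal C$ for every convex $\mathcal C\subseteq\M$. Let $Q\in\cl_{\Ucal_1}\mathcal C$. Fix $\delta>0$, $N\ge1$, and kernels $h_1,\dots,h_m$ of order $k$ and oscillation at most $b$. Choose $R_1,\dots,R_N\in\mathcal C$ successively, as follows. Given $R_1,\dots,R_{l-1}$, form the finitely many functions $f$ obtained from some $h_i$ by integrating each argument but one against a member of $\{Q,R_1,\dots,R_{l-1}\}$. Pick $R_l$ so that $|\int f\,dR_l-\int f\,dQ|\le\delta$ for all these $f$.

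For distinct $l_1,\dots,l_k$, replace the factors of $R_{l_1}\otimes\dots\otimes R_{l_k}$ by $Q$ in decreasing order of their indices. Each replacement changes the integral of $h_i$ by at most $\delta$. The average $\bar R:=N^{-1}\sum_lR_l$ lies in $\mathcal C$, and accounting for tuples with a repeated index gives
\[
 |h_i[\bar R]-h_i[Q]|\le k\delta+bk^2/N,\qquad i=1,\dots,m.
\]
So $Q\in\cl_\Ucal\mathcal C$. The reverse inclusion is trivial.

If $\Pcal$ is convex, then $\Phi$ is convex by joint convexity of $\KL$. For $r>\Phi_{\Ucal_1}(Q)$, the law $Q$ lies in the $\Ucal_1$-closure of the convex set $\{\Phi\le r\}$, hence in its $\Ucal$-closure. This proves $\Phi_\Ucal=\Phi_{\Ucal_1}$.

Extend $\Phi$ by $+\infty$ to the space of finite signed measures, paired with the bounded measurable functions. The Fenchel--Moreau theorem identifies the lower semicontinuous envelope of this proper nonnegative convex function with its biconjugate. That is,
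\[
 \Phi_{\Ucal_1}(Q)=\sup_{f\in\Ucal_1}\{f[Q]-\Lambda(f)\}.
\]
By \eqref{eq:gibbs}, $\Lambda(f)=\sup_{P\in\Pcal}\log\int e^f\,dP$, so $e^{f-\Lambda(f)}$ is a one-sample $e$-variable. Hence $\Phi_{\Ucal_1}(Q)\le a_1(Q)$. The proof of Theorem~\ref{thm:formula} gives $a_1(Q)\le\Phi_\Ucal(Q)=d(Q)$, so all these quantities are equal.
\end{proof}

\end{document}
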